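# The ideal of a point on a general abelian variety of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas studied the cohomological rank functions of the ideal of a point on a very general $(1,d)$-polarized abelian surface. We treat type $(1,\dots,1,d)$ in every dimension $g$. For a general such variety, $\mathcal I_0\langle l/m\rangle$ is M-regular if and only if $d>m^g$. Hence property $(N_p)$, $p\ge1$, holds for $d>(p+2)^g$. We compute the rank functions exactly for infinite families of non-powers $d$ in each dimension. For all $d$ and $g\ge 3$, we show that the basepoint-freeness threshold is $d^{-1/g}+O(d^{-3/g+\varepsilon})$, and this exponent is optimal for threefolds. We also complete Rojas's theorem in positive characteristic.

## 1. Introduction

We work over $\mathbb C$, except in Theorem D and §7. Let $(A,l)$ be a polarized abelian variety of dimension $g$. For $\xi\in \mathrm{NS}(A)_{\mathbb Q}$ put $\chi(\xi)=\xi^g/g!$. For $F\in D^b(A)$, Jiang and Pareschi [JP] define
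$$h^i(F\langle\xi\rangle)=N^{-2g}\,h^i(A,[N]^*F\otimes M),$$
where $N^2\xi$ is integral and $M$ is a general line bundle of that class.

Let $\mathcal I_0$ be the ideal of the origin. For rational $x>0$ write $h^i(x)=h^i(\mathcal I_0\langle xl\rangle)$. Then
$$h^0(x)-h^1(x)=\chi(l)x^g-1,$$
so each of the two functions determines the other. Put
$$\beta=\inf\{x:h^1(x)=0\},\qquad \beta^0=\sup\{x:h^0(x)=0\}.$$
The number $\beta$ is the *basepoint-freeness threshold*, denoted $\epsilon_1(l)$ in [R]. We have $\beta^0\le\chi(l)^{-1/g}\le\beta$, and $h^0(x)=\max(0,\chi(l)x^g-1)$ outside $[\beta^0,\beta]$.

### Previous results

**Surfaces.** For a non-square $n$, let $(r,y)$ be the least solution of
$$r(r-1)=ny^2,\qquad r\ge2,\ y\ge1. \tag{1}$$
Equivalently, $(2r-1,y)$ is the minimal positive solution of Pell's equation $X^2-4nY^2=1$.

**Theorem 0** (Rojas [R, Theorem A]; Ito [I4, §3]). *Let $(A,l)$ be a complex abelian surface of type $(1,n)$ and Picard rank one. If $n$ is a square, then $\beta^0=\beta=1/\sqrt n$. Otherwise $\beta^0=y/r$ and $\beta=y/(r-1)$.*

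In the non-square case, Rojas showed that the answer comes from one of the two smallest solutions, under restrictions on the characteristic. Ito excluded the second solution in characteristic zero, using a lower bound of Alvarado and Pareschi [AP]. Li, Song and Wang [LSW] compute $\beta$ from the first Bridgeland wall on every complex abelian surface. Lahoz [La] gives an account of their result and refines it.

Rojas also proved that on these surfaces $\mathcal I_0\langle l/m\rangle$ is M-regular exactly when $n>m^2$. As he notes, this answers a question of Ito [I2, Remark 6.4] in dimension two. He deduced $(N_p)$ for $n>(p+2)^2$ and $p\geq1$.

**Higher dimension.** For general $(A,l)$ of type $(1,\dots,1,d)$, Ito [I1] proved:

* $\beta\le1/\lfloor d^{1/g}\rfloor$, so that $\beta=d^{-1/g}+O(d^{-2/g})$;
* $\beta<1/m$ if $d\ge m^g+m^{g-1}+\dots+1$;
* $(N_p)$ holds if $d\ge\sum_{i=0}^g(p+2)^i$.

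Upper bounds for other types are in [I3], and lower bounds are in [AP, Theorem D].

### New results

"General" means in a dense Zariski open subset of the moduli space. The first theorem extends Rojas's answer to Ito's question, and his bound for $(N_p)$, to every dimension.

**Theorem A.** *Let $(A,l)$ be general of type $(d_1,\dots,d_g)$, with $g\ge2$. Let $m\geq 1$ be an integer such that $d_1\cdots d_{g-1}\mid m^{g-1}$. Then $\mathcal I_0\langle l/m\rangle$ is M-regular if and only if $\chi(l)>m^g$.*

*In particular, if $p\ge1$ and $d>(p+2)^g$, a general polarized abelian variety of type $(1,\dots,1,d)$ satisfies $(N_p)$.*

For example, the ideal of a general $(1,1,d)$-polarized threefold is generated by quadrics for $d\ge28$. The bound from [I1] is $d\geq 40$.

The second theorem gives the entire function. Write $a_+=\max(a,0)$ and
$$\Psi_{q,e}(u,t)=\sum_{i=0}^{e-1}(-1)^i\binom{q+e}{q+i+1}\binom{q+i-1}{i}\bigl(u-(q+i)t\bigr)_+^{\,g}.$$

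**Theorem B.** *Let $g\ge3$ and $d=m^g+j\ge1$, with $m\geq1$ and $j\ne0$. Assume that $j\mid 2m$, or that $m$ is odd and $j=\pm3m$. Put*
$$k=\gcd(d,m),\qquad e=|j|/k,\qquad q=\min(d,m^g)/k .$$
*Let $(A,l)$ be general of type $(1,\dots,1,d)$.*

1. *If $j<0$, then $h^0(x)=0$ for $x\le1/m$, and*
$$h^1(x)=\frac{k}{m^g}\,\Psi_{q,e}(1,\,mx-1)\quad\text{for }x>1/m.$$
*In particular $\beta=\dfrac{d+k}{dm}$.*

2. *If $j>0$, then $h^1(x)=0$ for $x\ge1/m$, and*
$$h^0(x)=\frac{k}{m^g}\,\Psi_{q,e}(mx,\,1-mx)\quad\text{for }0<x<1/m.$$
*In particular $\beta^0=\dfrac{q}{(q+1)m}$. If $e<g$, then $\beta=1/m$.*

For threefolds, part 1 includes the following values.

| $d$ | 4 | 6 | 7 | 18 | 21 | 24 | 25 | 26 |
|---|---|---|---|---|---|---|---|---|
| $\beta$ | 3/4 | 2/3 | 4/7 | 7/18 | 8/21 | 3/8 | 26/75 | 9/26 |

The inequality $\beta\ge (d+k)/(dm)$ is an instance of [AP, Theorem D]. In some cases, such as $j\mid m$, Ito's degenerations to isogenous products of elliptic curves already give the sharp upper bound for $\beta$. They do not give it for $d=18$ or $25$. To my knowledge, such values and the formulas for the whole function in these families are new.

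The third theorem applies to every $d$.

**Theorem C.** *Let $g\ge3$ and $\varepsilon>0$. There is a constant $C=C(g,\varepsilon)$ such that, for every $d$, a general $(A,l)$ of type $(1,\dots,1,d)$ satisfies*
$$d^{-1/g}-Cd^{-3/g+\varepsilon}\le\beta^0\le\beta\le d^{-1/g}+Cd^{-3/g+\varepsilon}.$$
*For $g=3$ the exponent $-3/g$ cannot be lowered. Moreover, for $g=3$ and $m$ odd, the largest $d$ for which $\beta\ge1/m$ is exactly $m^3+2m$.*

The estimate fails for $g=2$, where $d=m^2+m$ gives $\beta=1/m$.

Finally, we remove both the ambiguity and the restriction on the characteristic from Rojas's original theorem. This is new in positive characteristic.

**Theorem D.** *Let $(A,l)$ be a $(1,n)$-polarized abelian surface over any algebraically closed field, such that $l^2\mid l\cdot D$ for every divisor class $D$. Suppose $n$ is not a square, and let $(r,y)$ be the least solution of (1). Then*
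$$h^0(x)=\begin{cases}0,&x\le y/r,\\ rn\,(x-y/r)^2,& y/r\le x\le y/(r-1),\\ nx^2-1,&x\ge y/(r-1).\end{cases}$$

We do not determine $\beta$ exactly for all $d$ when $g\ge3$.

**Method.** As in [I1, I3], we specialize to non-simple abelian varieties. On the special variety, the locus where an evaluation map drops rank may be a divisor, so semicontinuity alone is too weak. We use instead that the complement of this locus contains a large complete subvariety. Since every cycle class on a very general abelian variety is a multiple of a power of the polarization, the general locus must then have large codimension. This gives a superadditivity inequality (Proposition 2), on which Theorems A–C rest.

## 2. The degeneracy locus

Let $\xi\in\mathrm{NS}(A)_{\mathbb Q}$ be ample. A *presentation* of $\xi$ is an isogeny $\pi:X\to A$ together with a line bundle $M$ of class $\pi^*\xi$. Put $G=\ker\pi$, and consider the evaluation map
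$$\Theta:H^0(X,M)\otimes\mathcal O_X\longrightarrow\bigoplus_{\gamma\in G}t_\gamma^*M. \tag{2}$$
Its source has rank $|G|\chi(\xi)$ and its target has rank $|G|$. The fibre $\Theta_z$ restricts sections to $z+G$. Let $Z(\pi,M)\subset A$ be the image of the closed $G$-invariant set where $\Theta_z$ does not have maximal rank.

**Lemma 1.** *For any two presentations of $\xi$, each of the two loci $Z$ is contained in a finite union of translates of the other.*

*Proof.* Changing $M$ within its class translates $Z$. If $\rho:X'\to X$ is an isogeny, then $\rho_*\rho^*M=\bigoplus_{\alpha\in\ker\hat\rho}M\otimes\alpha$. Hence $Z(\pi\rho,\rho^*M)=\bigcup_\alpha Z(\pi,M\otimes\alpha)$. Finally, any two isogenies onto $A$ are dominated by a third. ∎

With the convention $\dim\emptyset=-1$, we may therefore define
$$w(A,\xi)=g-1-\dim Z\in\{-1,0,\dots,g\}.$$

The kernel and cokernel of $\Theta_z$ are $H^0$ and $H^1$ of $\pi^*\mathcal I_0\otimes t_z^*M$, and the higher cohomology vanishes. As $z$ varies, $t_z^*M$ runs through all line bundles of class $\pi^*\xi$. Pullback by $\pi$ multiplies cohomological ranks by $|G|$. We obtain the following facts.

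**(W1)** $w\ge0$ if and only if one of $h^0(\mathcal I_0\langle\xi\rangle)$, $h^1(\mathcal I_0\langle\xi\rangle)$ vanishes. In that case the first vanishes if $\chi(\xi)\le1$, and the second vanishes if $\chi(\xi)\ge1$.

**(W2)** $\mathcal I_0\langle\xi\rangle$ is M-regular if and only if $\chi(\xi)>1$ and $w\ge1$.

Indeed, M-regularity means here that $\Theta$ is surjective outside codimension two. This is impossible if $\chi(\xi)<1$. If $\chi(\xi)=1$, then $\det\Theta$ is a section of an ample line bundle, so it vanishes on a divisor or everywhere.

**(W3)** $w(A,xl)=g$ if $x>\beta$ or $x<\beta^0$. Conversely, if $w(A,xl)=g$ and $\chi(xl)>1$, then $x>\beta$.

The assertions about $\beta$ restate the fact that $\mathcal I_0\langle xl\rangle$ is IT(0) exactly when $x>\beta$ ([JP, §8], [Ca]). For $\beta^0$, take $x'>x$ with $h^0(x')=0$, and use one isogeny to present both $xl$ and $x'l$. Suppose a nonzero section of $M$ vanishes on $z+G$. Every line bundle of class $x'\pi^*l$ is $M$ tensored with an ample, hence effective, line bundle. So each has a nonzero section vanishing on $z+G$. This contradicts $h^0(x')=0$.

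### The generic value

Let $\Lambda$ be a lattice of rank $2g$ with a nondegenerate alternating form $\omega:\Lambda\times\Lambda\to\mathbb Q$. Each complex structure on $\Lambda_{\mathbb R}$ for which $\omega$ is a positive $(1,1)$-form gives a pair $(A,\xi)$. Let $w(\omega)$ be the maximum of $w(A,\xi)$ over these pairs, and put $\chi(\omega)=\chi(\xi)$.

Write $\omega$ as a rational multiple of an integral form. A moduli space with level structure gives a polarized abelian scheme $f:\mathcal A\to S$, over a smooth irreducible variety, having all these pairs as its fibres. Twice the polarization is represented by a line bundle on $\mathcal A$. So for sufficiently divisible $N$, there is a line bundle $\mathcal M$ on $\mathcal A$ such that $([N],\mathcal M)$ is a presentation on every fibre.

The loci $Z$ are then the fibres of a closed set $\mathcal Z\subset\mathcal A$, namely the degeneracy locus of $f^*f_*\mathcal M\to[N]_*\mathcal M$. By semicontinuity of fibre dimension, **$w(A,\xi)=w(\omega)$ for general $(A,\xi)$.**

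For $a_1,\dots,a_g\in\mathbb Q_{>0}$, let $[a_1,\dots,a_g]$ denote the orthogonal sum of planes $\mathbb Zv_i\oplus\mathbb Zv_i'$ with $\omega(v_i,v_i')=a_i$. Its $\chi$ is $a_1\cdots a_g$. Riemann–Roch on an elliptic curve gives
$$w[1]=0,\qquad w[a]=1\quad(a\ne1). \tag{3}$$

## 3. Superadditivity

Let $\Lambda'\subset\Lambda$ be a primitive sublattice on which $\omega$ restricts to a nondegenerate form $\omega'$. Identifying $(\Lambda/\Lambda')_{\mathbb Q}$ with $(\Lambda'_{\mathbb Q})^\perp$ gives a form $\omega''$ on $\Lambda/\Lambda'$.

**Proposition 2.** *Suppose that $\chi(\omega')$ and $\chi(\omega'')$ are both $\ge1$ or both $\le1$, and that $w(\omega'),w(\omega'')\ge0$. Then*
$$w(\omega)\ge w(\omega')+w(\omega'').$$

*Proof.* **Step 1: a special fibre.** Choose complex structures on $\Lambda'_{\mathbb R}$ and on its orthogonal complement that realize $w(\omega')$ and $w(\omega'')$. Their direct sum defines a fibre $(A,\xi)$ of $\mathcal A\to S$, say over $s_0$. The two summands give orthogonal abelian subvarieties $B,C\subset A$. Here $B$ realizes $\omega'$ and $A/B$ realizes $\omega''$.

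For sufficiently divisible $N'$, the isogeny
$$\pi:B\times C\to A,\qquad (b,c)\mapsto N'(b+c),$$
pulls $\xi$ back to the class of a line bundle $M_B\boxtimes M_C$. Let $\pi_B=[N']:B\to B$, and let $\pi_C:C\to A/B$ send $c$ to the class of $N'c$. Then $(\pi_B,M_B)$ and $(\pi_C,M_C)$ are presentations for $B$ and $A/B$.

Let $G,G_B,G_C$ be the kernels of $\pi,\pi_B,\pi_C$. Projection to $C$ gives an exact sequence
$$0\to G_B\to G\to G_C\to0.$$
Choose a lift $(b_\gamma,\gamma)\in G$ of each $\gamma\in G_C$. After trivializing the fibres of $M_C$, restriction to $(b,c)+G$ factors as
$$H^0(M_B)\otimes H^0(M_C)\longrightarrow\bigoplus_{\gamma\in G_C}H^0(M_B)\longrightarrow\bigoplus_{\gamma\in G_C}H^0\bigl(M_B|_{b+b_\gamma+G_B}\bigr).$$

Suppose that the evaluation map for $M_C$ has maximal rank at $c$, and that the one for $M_B$ has maximal rank at every $b+b_\gamma$. By the hypothesis on $\chi$, the two arrows are both surjective or both injective. So their composite has maximal rank.

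Combining this with Lemma 1, we get
$$\pi^{-1}(\mathcal Z_{s_0})\subset(Z_B\times C)\cup(B\times Z_C),$$
where $Z_B\subset B$ and $Z_C\subset C$ are closed and satisfy
$$\dim Z_B\le\dim B-1-w(\omega'),\qquad \dim Z_C\le\dim C-1-w(\omega'').$$
Components of general complete intersections give closed subvarieties $W_B\subset B$ and $W_C\subset C$, of dimensions $w(\omega')$ and $w(\omega'')$, that avoid $Z_B$ and $Z_C$. Thus
$$W=\pi(W_B\times W_C)$$
is a closed subvariety of $A$ of dimension $w(\omega')+w(\omega'')$, disjoint from $\mathcal Z_{s_0}$.

**Step 2: specializing a cycle.** Put $\kappa=w(\omega)+1$, and suppose for a contradiction that $\kappa\le\dim W$. Then $\kappa\le g$. So over a dense open set $S^\circ\subset S$, the fibres of $\mathcal Z$ are nonempty of codimension $\kappa$.

By Mattuck's theorem [BL, Theorem 17.4.1], the Hodge ring of a very general polarized abelian variety of any type is generated by the polarization. Choose $s_1\in S^\circ$ with this property. Choose a smooth connected curve $T\to S$ whose image contains $s_0$ and $s_1$.

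Some irreducible component $\mathcal Y$ of $\mathcal Z\times_ST$ dominates $T$ and has codimension $\kappa$ in $\mathcal A\times_S T$. With its reduced structure, $\mathcal Y$ is flat and proper over $T$. So the cohomology classes of its fibres are locally constant. Over $s_1$ the class is $a\xi^\kappa$ with $a>0$, and hence the same holds over $s_0$.

Let $Y_0$ be a fibre of $\mathcal Y$ lying over $s_0$. Then
$$[Y_0]\cdot[W]\cdot\xi^{\dim W-\kappa}=a\,\xi^{\dim W}\cdot[W]>0.$$
But $Y_0$ is supported in $\mathcal Z_{s_0}$, which is disjoint from $W$. This is a contradiction. ∎

**Corollary 3.** *Let $1\le c<g$ and $n\ge1$ be integers. Then*
$$w[a_1,\dots,a_g]\ \ge\ w[a_1,\dots,a_{c-1},na_c]+w[a_{c+1}/n,a_{c+2},\dots,a_g],$$
*provided that both terms on the right are nonnegative, and that the corresponding values of $\chi$ are both $\ge1$ or both $\le1$.*

*Proof.* Let $\Lambda'$ be spanned by $v_i,v_i'$ for $i<c$, together with $v_c$ and $nv_c'+v_{c+1}$. It is primitive, with form $[a_1,\dots,a_{c-1},na_c]$.

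The quotient has basis $v_c'$, $v_{c+1}'$ and $v_i,v_i'$ for $i>c+1$. The first two vectors have the following representatives in $(\Lambda'_{\mathbb Q})^\perp$:
$$-\frac1n v_{c+1},\qquad v_{c+1}'+\frac{a_{c+1}}{na_c}v_c.$$
These pair to $-a_{c+1}/n$. So the quotient form is $[a_{c+1}/n,a_{c+2},\dots,a_g]$, and Proposition 2 applies. ∎

Write $w_g(d,x)=w[x,\dots,x,xd]$. This is $w(A,xl)$ for general $(A,l)$ of dimension $g$ and type $(1,\dots,1,d)$. The case $c=g-1$ of the corollary reads
$$w_g(d,x)\ge w_{g-1}(n,x)+w[xd/n]. \tag{4}$$
It is valid if $w_{g-1}(n,x)\ge0$ and the numbers $nx^{g-1}$ and $xd/n$ are both $\ge1$ or both $\le1$.

## 4. The twist by $l/m$

**Lemma 4.** *Let $d_1\mid\dots\mid d_c$ be positive integers with product $m^c$. Then $w[d_1/m,\dots,d_c/m]\ge0$.*

*Proof.* We use induction on $c$. The case $c=1$ is (3).

For each prime, the valuations of the $d_i$ are nondecreasing, and their mean is the valuation of $m$. Hence $n=m^{c-1}/(d_1\cdots d_{c-1})$ is an integer. Use this $n$ in Corollary 3 to split off the last entry. The two forms are $[d_1/m,\dots,nd_{c-1}/m]$ and $[1]$. Both have $\chi=1$. Both have $w\geq0$, by induction and (3). ∎

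**Proof of Theorem A.** Suppose $\chi(l)\ne m^g$. Apply Corollary 3 to $[d_1/m,\dots,d_g/m]$, with $c=g-1$ and $n=m^{g-1}/(d_1\cdots d_{g-1})$. The first form has $\chi=1$, and it has $w\ge0$ by Lemma 4. The second is $[\chi(l)/m^g]$, which has $w=1$. Therefore
$$w[d_1/m,\dots,d_g/m]\ge1\qquad\text{whenever }\chi(l)\ne m^g. \tag{5}$$
The first assertion now follows from (W2).

Ito [I2, Theorem 1.5] proved that, for $p\ge1$, M-regularity of $\mathcal I_0\langle l/(p+2)\rangle$ implies $(N_p)$ for every line bundle of class $l$. This gives the second assertion. ∎

Theorem B needs higher codimension, which we obtain by using surfaces in the splitting.

**Proposition 5.** *Let $g\ge2$ and $d=m^g+j\ge1$, with $j\ne0$.*

1. *$w_g(d,1/m)\ge1$.*
2. *If $j\nmid m$, then $w_g(d,1/m)\ge2$.*
3. *If $g\ge3$, $m$ is odd and $|j|>2m$, then $w_g(d,1/m)\ge3$.*

*Proof.* Part 1 is a case of (5).

For part 2, first let $g=2$. If $d$ is a square, then $1/m\neq1/\sqrt d$, and Theorem 0 and (W3) give the claim.

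If $d$ is not a square, let $(r,y)$ be the least solution of $r(r-1)=dy^2$. By part 1, (W1) and Theorem 0, the number $1/m$ is not in the open interval $(y/r,\ y/(r-1))$. It is not an endpoint either:

* if $r-1=my$, then $m(my+1)=dy$, so $m=jy$;
* if $r=my$, then $m(my-1)=dy$, so $m=-jy$.

Both contradict $j\nmid m$. So $w_2(d,1/m)=2$ by (W3).

Now let $g\ge3$. Apply Corollary 3 with $c=g-2$ and $n=m^{g-2}$. The first form has $\chi=1$, and it has $w\ge0$ by Lemma 4. The second is $[1/m^{g-1},\,d/m]$, whose invariant is $w_2(dm^{g-2},1/m^{g-1})$. We have
$$dm^{g-2}=(m^{g-1})^2+jm^{g-2},\qquad jm^{g-2}\nmid m^{g-1}.$$
By the surface case this invariant equals $2$, which proves part 2.

For part 3, take $n=m^{g-1}\pm2$, with the sign of $j$. This is positive, because $j<0$ forces $m\ge3$. Since $m$ is odd, part 2 gives $w_{g-1}(n,1/m)\ge2$. The numbers $n/m^{g-1}$ and $d/(mn)$ are both $>1$ if $j>0$, and both $<1$ if $j<0$. Now apply (4) and (3). ∎

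## 5. Exact formulas

**Lemma 6.** *Let $\mu$ be an ample class on an abelian variety of dimension $g$, and let $1\le e\le g$. Let $U$ be a direct sum of $q+e$ line bundles of class $0$, and $V$ a direct sum of $q\geq1$ line bundles of class $\mu$. Suppose that the locus where $\phi:U\to V$ is not surjective is empty or has codimension at least $e+1$. Then, for $s\in\mathbb Q$,*
$$h^0\bigl((\ker\phi)\langle s\mu\rangle\bigr)=\chi(\mu)\,\Psi_{q,e}(s,1).$$

*Proof.* By the codimension hypothesis, the Buchsbaum–Rim complex of $\phi$ is exact [Ei, Theorem A2.10]. It gives a resolution
$$0\to C_{e-1}\to\dots\to C_0\to\ker\phi\to0,$$
where
$$C_i=\textstyle\bigwedge^{q+i+1}U\otimes(\mathrm{Sym}^iV)^\vee\otimes\det V^\vee.$$
The bundle $C_i$ is a direct sum of $\binom{q+e}{q+i+1}\binom{q+i-1}{i}$ line bundles of class $-(q+i)\mu$.

Pull back by a suitable $[N]$ and twist by a general line bundle of class $N^2s\mu$. Then $C_i$ has only $H^0$ if $s>q+i$, only $H^g$ if $s<q+i$, and no cohomology if $s=q+i$.

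In the hypercohomology spectral sequence, the $H^0$ row lies in total degrees $\le0$. The $H^g$ row lies in total degrees $\ge g-e+1\ge1$. Differentials raise the total degree, so none goes from the $H^g$ row to the $H^0$ row. Hence the $H^0$ row is a resolution of the space of sections of the twisted kernel. The alternating sum of its dimensions gives the formula. ∎

The next step uses the Fourier–Mukai relation between $\mathcal I_0$ and evaluation maps. This relation goes back to [JP, §8], and to [AP] for fractional twists.

**Proposition 7.** *Let $(\pi,M)$ be a presentation of $\xi$. Put $R=\deg\pi$, $H=h^0(M)$, $q=\min(H,R)$ and $e=|H-R|$. Suppose that $1\le e\le w(A,\xi)$. Then, for rational $t$,*
$$h^0(\mathcal I_0\langle(1-t)\xi\rangle)=\tfrac1R\,\Psi_{q,e}(1-t,t)\qquad\text{if }H>R,\ 0<t<1,$$
$$h^1(\mathcal I_0\langle(1+t)\xi\rangle)=\tfrac1R\,\Psi_{q,e}(1,t)\qquad\text{if }H<R,\ t>0.$$

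*Proof.* Let $\mu$ be the class of $M$, so that $\chi(\mu)=H$. Let $\varphi:X\to\hat X$ be the associated isogeny, and let $\Phi$ be the Fourier–Mukai transform with kernel the Poincaré bundle $\mathcal P$. For $F\in D^b(X)$ and rational $t>0$, the transformation formula [JP, Proposition 2.3] states that
$$h^i(F\langle-t\mu\rangle)=\frac{t^g}{H}\,h^i\bigl(\varphi^*\Phi(F)\langle\mu/t\rangle\bigr),$$
$$h^i(F\langle t\mu\rangle)=\frac{t^g}{H}\,h^{-i}\bigl((\varphi^*\Phi(F))^\vee\langle\mu/t\rangle\bigr).$$
In the second formula we have used Grothendieck duality, $\Phi(F)^\vee=\Phi_{\mathcal P^\vee}(F^\vee)[g]$.

Take $F=\pi^*\mathcal I_0\otimes M=\mathcal I_G\otimes M$. If $a:X\times X\to X$ is addition, then
$$(1\times\varphi)^*\mathcal P=a^*M\otimes p_1^*M^{-1}\otimes p_2^*M^{-1}.$$
Therefore
$$\varphi^*\Phi(F)=\mathbf Rp_{2*}(p_1^*\mathcal I_G\otimes a^*M)\otimes M^{-1}=\mathcal K\otimes M^{-1},$$
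where $\mathcal K$ is the complex (2), placed in degrees $0$ and $1$.

The lowest hypercohomology group of a two-term complex is the space of sections of its kernel. So the two formulas give
$$R\,h^0(\mathcal I_0\langle(1-t)\xi\rangle)=\frac{t^g}{H}\,h^0\bigl((\ker\Theta)\langle(1/t-1)\mu\rangle\bigr),$$
$$R\,h^1(\mathcal I_0\langle(1+t)\xi\rangle)=\frac{t^g}{H}\,h^0\bigl(\ker(\Theta^\vee\otimes M)\langle\mu/t\rangle\bigr).$$

The hypothesis $e\le w(A,\xi)$ gives both $e\leq g$ and the codimension condition of Lemma 6. Apply that lemma to $\Theta$ if $H>R$, and to $\Theta^\vee\otimes M$ if $H<R$. Since $t^g\Psi_{q,e}(s,1)=\Psi_{q,e}(ts,t)$, the result follows. ∎

**Proof of Theorem B.** The form of $\xi=l/m$ is $[1/m,\dots,1/m,d/m]$. Consider the sublattice spanned by $mv_i,v_i'$ for $i<g$, together with $(m/k)v_g$ and $v_g'$. It has index $m^g/k$. On it the form is integral, of type $(1,\dots,1,d/k)$. This gives a presentation of $\xi$ with
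$$R=m^g/k,\qquad H=d/k.$$
The resulting $q$ and $e$ are those of the theorem.

Note that $k=\gcd(j,m)$. There are three cases:

* $j\mid m$, and then $e=1$;
* $j\mid2m$ and $j\nmid m$, and then $e=2$;
* $m$ is odd and $j=\pm3m$, and then $e=3$.

In each case Proposition 5 gives $w(A,l/m)\ge e$ for general $(A,l)$. The vanishing statements follow from (W1) and (W3). The formulas follow from Proposition 7 with $t=|mx-1|$.

For $t>0$, the function $\Psi_{q,e}(u,t)$ vanishes when $u\le qt$ and is positive when $qt<u<(q+1)t$. This gives $\beta=(q+1)/(qm)=(d+k)/(dm)$ in part 1, and $\beta^0=q/((q+1)m)$ in part 2.

Finally, let $j>0$, so that $\beta\le1/m$. If $\beta<1/m$, then $\Theta$ is surjective everywhere, by (W3). Its kernel is then a vector bundle of rank $e$ with total Chern class $(1+\mu)^{-R}$. The component of this class in codimension $g$ is nonzero, which forces $e\ge g$. So $\beta=1/m$ when $e<g$. ∎

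## 6. All values of $d$

For rational $u\ge1$, call a positive integer $n$ *$u$-bad* if $w_2(n,1/u)=-1$. By Theorem 0 and (W1), a $u$-bad $n$ is not a square, and the least solution of (1) satisfies
$$\frac{r-1}{y}<u<\frac ry. \tag{6}$$
The interval in (6) can be long for a particular $n$. The next lemma shows that few of these intervals contain a given point.

**Lemma 8.** *For every $\varepsilon>0$, the number of $u$-bad integers is $O_\varepsilon(u^\varepsilon)$.*

*Proof.* Both $u$ and $\sqrt n$ lie in the interval (6), which has length $1/y$. So
$$|n-u^2|<(2u+1)/y\le3u/y.$$
Hence at most two bad $n$ have $y\ge3u$.

By (6), $y$ determines $r$, and therefore $n$. So it suffices to count the possible values $y<3u$.

Since $r$ and $r-1$ are coprime and $y^2\mid r(r-1)$, we can write
$$y=y_1y_2,\qquad r=n_1y_1^2,\qquad r-1=n_2y_2^2$$
with positive integers $y_1,y_2,n_1,n_2$. The endpoints of (6) are $n_2y_2/y_1$ and $n_1y_1/y_2$. Both fractions are reduced, because $n_1y_1^2-n_2y_2^2=1$. Moreover, *the denominator of each divides the numerator of the other.*

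Let $P/Q$ be an endpoint with the smaller denominator. Then
$$|u-P/Q|<1/y\le1/Q^2,\qquad Q<3u,\qquad P\le Q(u+1)<6u^2,$$
and $y$ is $Q$ times a divisor of $P$.

Consider the reduced fractions with $2^i\le Q<2^{i+1}$ and $|u-P/Q|<1/Q^2$. They lie in an interval of length $2\cdot4^{-i}$, and they are more than $4^{-i-1}$ apart. So there are at most nine of them. In total there are $O(\log 3u)$ possible fractions $P/Q$.

By the standard divisor bound, each $P$ has $O_\varepsilon(u^{\varepsilon/2})$ divisors. The lemma follows. ∎

**Proof of Theorem C.** We may assume $0<\varepsilon<1$. We claim that there is a constant $C_1=C_1(g,\varepsilon)>0$ such that, for all sufficiently large rational $u$,
$$|d-u^g|\ge C_1u^{g-2+\varepsilon}\quad\Longrightarrow\quad w_g(d,1/u)\ge0. \tag{7}$$

Suppose first that $d>u^g$. By Lemma 8 there is an integer $n_2$, not $u$-bad, with $0\le n_2-u^2=O(u^\varepsilon)$. Put $n_{i+1}=\lceil un_i\rceil$ for $2\le i\le g-2$, and put $n_g=d$. Then
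$$un_{g-1}=u^g+O(u^{g-2+\varepsilon}).$$
If $C_1$ is large enough, the hypothesis of (7) gives $n_g\ge un_{g-1}$. Thus all the numbers $n_i/u^i$ and $n_{i+1}/(un_i)$ are $\ge1$. Starting from $w_2(n_2,1/u)\ge0$, repeated use of (4) gives $w_g(d,1/u)\ge0$.

If $d<u^g$, choose $n_2$, not $u$-bad, with $0\le u^2-n_2=O(u^\varepsilon)$, and use floors in place of ceilings. The $n_i$ are positive for large $u$. All the numbers $n_i/u^i$ and $n_{i+1}/(un_i)$ are now $\le1$, so (4) applies again. This proves (7).

Let $d$ be large. Put $\delta=d^{1/g}$ and $\eta=C_1\delta^{-1+\varepsilon}$, and choose rational numbers
$$u_-\in[\delta-2\eta,\ \delta-\eta],\qquad u_+\in[\delta+\eta,\ \delta+2\eta].$$
For $u=u_\pm$ we have
$$|d-u^g|\ge\eta\max(\delta,u)^{g-1}\ge C_1u^{g-2+\varepsilon}.$$
By (7) and (W1), a general $(A,l)$ satisfies $1/u_+\le\beta^0\le\beta\le1/u_-$. Since $1/u_\pm=\delta^{-1}+O(\delta^{-3+\varepsilon})$, the estimate follows for large $d$. Enlarging $C$ covers the finitely many remaining $d$, because $0\le\beta^0\le\beta\le1$.

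Now let $g=3$. For $d=m^3+m$, Theorem B gives $\beta=1/m$. Hence $\beta-d^{-1/3}\sim1/(3d)$ as $m\to\infty$, and the exponent is optimal.

Finally, let $m$ be odd. Theorem B gives $\beta=1/m$ for $d=m^3+2m$. For every larger $d$, Proposition 5(3) gives $w_3(d,1/m)=3$, so $\beta<1/m$ by (W3). ∎

## 7. Surfaces in arbitrary characteristic

**Proof of Theorem D.** Rojas [R, Theorem A(2)] proves the following in every characteristic. Either $h^0(x)=(nx^2-1)_+$ for $x>0$, or $h^0$ is given by the formula of Theorem D for *some* solution $(\tilde r,\tilde y)$ of (1).

The ratio $\tilde y/\tilde r=\sqrt{(1-1/\tilde r)/n}$ increases strictly with $\tilde r$, and it is less than $1/\sqrt n$. So it suffices to prove that $h^0(x)>0$ for all rational $x>y/r$. As in [AP, I4, La], we test against a semihomogeneous bundle. We construct it without any separability assumption.

Let $L$ be a line bundle of class $yl$, so that $\chi(L)=r(r-1)$. By [Mu, §23, Theorem 4], $L$ descends to a principal polarization along an isogeny whose kernel is a group scheme of order $r(r-1)$. This kernel is the product of subgroup schemes of the coprime orders $r$ and $r-1$. Dividing by the second gives an isogeny $f:A\to B$ and an ample line bundle $M$ with $L=f^*M$ and $\chi(M)=r$.

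For any ample line bundle $E$, the Fourier–Mukai transform $\hat E$ is a vector bundle, and $\varphi_E^*\hat E\cong(E^{-1})^{\oplus\chi(E)}$ [Mk, Proposition 3.11]. Put $N=(\det\hat M)^{-1}$, a line bundle on $\hat B$. Then $\varphi_M^*N\cong M^r$. It follows that $N$ is ample, that $\chi(N)=r^3/r^2=r$, and that $\varphi_N\varphi_M=[r]$.

Hence the rank $r$ bundle $V=f^*(\hat N^\vee)$ on $A$ satisfies
$$[r]^*V\cong(L^r)^{\oplus r}.$$
This isomorphism gives
$$c_1(V)\equiv L,\qquad\chi(V)=r-1,\qquad c_2(V)=\tfrac12L^2-\chi(V)=(r-1)^2>0.$$
It also gives $H^0(V^\vee)=0$. So $H^2(V)=0$, and $h^0(V)\ge r-1$.

Choose an $(r-1)$-dimensional space of sections of $V$. It defines a section of the rank $r$ bundle $\mathcal O(1)\boxtimes V$ on the $r$-dimensional variety $\mathbb P^{r-2}\times A$. The top Chern number of this bundle is $c_2(V)\ne0$. So some nonzero section of $V$ vanishes at a point $z\in A$. Pulling back by $[r]$, we obtain
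$$H^0([r]^*\mathcal I_z\otimes L^r)\ne0.$$

Let $x=a/b>y/r$, with $r\mid b$. Pulling back further by $[b/r]$ gives a nonzero section of $[b]^*\mathcal I_z\otimes L'$, where $L'$ has class $b^2(y/r)l$. Every line bundle of class $b^2xl$ is $L'$ tensored with an ample, hence effective, line bundle. So $h^0(\mathcal I_z\langle xl\rangle)>0$. These functions do not depend on the point $z$, and the theorem follows. ∎

## References

[AP] N. Alvarado, G. Pareschi, *Semihomogenous vector bundles, $\mathbb Q$-twisted sheaves, duality, and linear systems on abelian varieties*, arXiv:2407.20646.

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[Ca] F. Caucci, *The basepoint-freeness threshold and syzygies of abelian varieties*, Algebra Number Theory 14 (2020), 947–960.

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

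[I1] A. Ito, *Higher syzygies on general polarized abelian varieties of type $(1,\dots,1,d)$*, Math. Nachr. (2023).

[I2] A. Ito, *M-regularity of $\mathbb Q$-twisted sheaves and its application to linear systems on abelian varieties*, Trans. Amer. Math. Soc. 375 (2022).

[I3] A. Ito, *Projective normality and basepoint-freeness thresholds of general polarized abelian varieties*, Bull. London Math. Soc. (2023).

[I4] A. Ito, *Remarks on basepoint-freeness thresholds of polarized abelian surfaces*, arXiv:2605.19353.

[JP] Z. Jiang, G. Pareschi, *Cohomological rank functions on abelian varieties*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[La] M. Lahoz, *Cohomological rank functions on abelian surfaces are piecewise polynomial*, arXiv:2612.06615.

[LSW] C. Li, L. Song, X. Wang, preprint, 2026, as described in [La] under the label [LSW26].

[Mk] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

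[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[R] A. Rojas, *The basepoint-freeness threshold of a very general abelian surface*, Selecta Math. 28 (2022), arXiv:2107.01896.
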